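\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\J}{\mathscr J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\chid}{\chi_{\mathrm{dust}}}
\newcommand{\Ua}{U_{\mathrm{app}}}
\newcommand{\Za}{Z_{\mathrm{app}}}
\newcommand{\su}{\mathsf u}
\newcommand{\sz}{\mathsf z}
\newcommand{\sff}{\mathsf f}

\title{A Short Proof of Continued Gravitational Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
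Guo, Had\v zi\'c and Jang proved that for every $1<\gamma<\frac43$ the Euler--Poisson system with pressure $\rho^\gamma$ has compactly supported solutions that collapse like dust, shell after shell, along a prescribed space-time curve. We give a short proof of their theorem. The remainder is differentiated in time only. One energy identity and two radial integration formulas then handle the collapse curve, the center and the vacuum boundary together. The proof uses neither weighted spaces of spatial derivatives nor the well-posedness theory for the physical vacuum.
\end{abstract}

\tableofcontents

\section{Introduction}

The density $\rho$, velocity $\mathbf u$ and potential $\Phi$ of a self-gravitating polytropic gas in $\mathbb R^3$ obey the Euler--Poisson system
\begin{equation}\label{E:EP}
\pa_s\rho+\operatorname{div}(\rho\mathbf u)=0,\qquad
\rho(\pa_s\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\ve\nabla\rho^\gamma+\rho\nabla\Phi=0,\qquad
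\Delta\Phi=4\pi\rho,
\end{equation}
with $\Phi\to0$ at infinity. A star is a solution with compact support whose boundary moves with the gas. The boundary is a \emph{physical vacuum} if $\rho^{\gamma-1}$ vanishes there to exactly first order.

Throughout, $1<\gamma<\frac43$ and $\ve>0$ is small. The value of $\ve$ only fixes the unit of length. Indeed, if $\ve=\ell^{4-3\gamma}$, then $(\ell^{-3}\rho,\ell^{-1/2}\mathbf u)(\ell^{-3/2}s,\ell^{-1}x)$ solves \eqref{E:EP} with $\ve=1$.

\subsection{Lagrangian formulation}

We consider radial motions, in the notation of \cite{GHJ}. The shell with label $r\in[0,1]$ has radius $r\chi(s,r)$ and carries the density
\begin{equation}\label{E:RHO}
\rho=\frac{w(r)^\alpha}{\J[\chi]},\qquad \J[\chi]:=\chi^2(\chi+r\pa_r\chi),\qquad \alpha:=\frac1{\gamma-1}>3,
\end{equation}
where the enthalpy $w$ is given. System \eqref{E:EP} becomes
\begin{equation}\label{E:PDE}
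\chi_{ss}+\frac{G}{\chi^2}+\frac{\ve\chi^2}{rw^\alpha}\,\pa_r\big(w^{1+\alpha}\J[\chi]^{-\gamma}\big)=0,
\qquad G(r):=\frac{4\pi}{r^3}\int_0^r w^\alpha x^2\,dx .
\end{equation}
Put $g:=3\sqrt{G/2}$ and $b:=-rg'/g$. We assume:
\begin{itemize}
\item[(w1)] $w\in C^\infty([0,1])$, $w>0$ on $[0,1)$, and $w(1)=0$;
\item[(w2)] $w'(1)<0$;
\item[(w3)] $c_1r^n\le b(r)\le c_2r^n$ on $[0,1]$, for some $c_1,c_2>0$ and a positive integer $n$.
\end{itemize}
Since $rG'+3G=4\pi w^\alpha$ and $rG'=-2bG$, we have
\begin{equation}\label{E:B}
b=\frac32-\frac{2\pi w^\alpha}{G}\le\frac32 .
\end{equation}
This formula shows that (w1)--(w3) hold for every smooth $w$ with $w(1)=0$ and $-w'$ comparable to $r^{n-1}$. Such $w$ form an infinite-dimensional family that contains $1-r^n$.

\subsection{The dust profile}

For $\ve=0$, equation \eqref{E:PDE} has the solution
\[
\chid=(1-g(r)s)^{2/3}\quad\text{on}\quad \Xi:=\{(s,r): s\ge0,\ 0\le r\le1,\ g(r)s<1\}.
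\]
The shell $r$ reaches the origin at time $1/g(r)$, which increases strictly with $r$. The Jacobian is
\begin{equation}\label{E:P}
\J[\chid]=\tau p,\qquad\text{where}\quad \tau:=1-g(r)s,\quad p:=\tau+\tfrac23(1-\tau)b .
\end{equation}
By \eqref{E:B} and (w3), $p$ is nondecreasing in $\tau$ and comparable to $\tau+r^n$, and $\tau\le p\le1$.

\subsection{Main theorem and earlier work}

The following is the main theorem of Guo, Had\v zi\'c and Jang \cite{GHJ}, stated with a rate.

\begin{theorem}[Main theorem]\label{T:MAIN}
For every $\gamma\in(1,\frac43)$ there are $\delta>0$ and $n_*$ with the following property. Let $w$ satisfy {\rm(w1)--(w3)} with $n\ge n_*$. For all sufficiently small $\ve>0$, equation \eqref{E:PDE} has a solution $\chi\in C^2(\Xi)$ such that
\begin{equation}\label{E:MAIN}
\Big|\frac{\chi}{\chid}-1\Big|+\Big|\frac{\J[\chi]}{\J[\chid]}-1\Big|\le C\ve\,(1-g(r)s)^\delta\qquad\text{on }\Xi,
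\end{equation}
with $C=C(\gamma,w)$. In particular both quotients lie in $[\frac12,2]$, and they tend to $1$ as $s\to1/g(r)$ for every $r\in[0,1]$. Moreover:
\begin{enumerate}
\item[(1)] $\J[\chi]^{-1}\to\infty$ as $s\to1/g(r)$ for every $r\in[0,1]$. Hence the density blows up on every shell $r<1$.
\item[(2)] The radius $\chi(s,1)$ of the star tends to $0$ as $s\to1/g(1)$.
\item[(3)] For $1/g(0)\le s<1/g(1)$ the mass outside the origin equals $4\pi\int_{g^{-1}(1/s)}^1w^\alpha r^2\,dr$. It decreases continuously to $0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:G}
The hypotheses cover those of \cite{GHJ}, where $n$ is likewise large and $\ve$ small. That paper also asks $g$ to be smooth up to $r=1$. By \eqref{E:B} and {\rm(w2)}, this forces $w$ to be smooth on $[0,1]$ and $\alpha$ to be an integer. To reach every $\gamma$, we do not assume it. We make no attempt to optimize $n_*$.
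\end{remark}

\begin{remark}
On the shell $r=1$ the density is zero at all times. Since $\rho^{\gamma-1}=w\J[\chi]^{1-\gamma}$, this shell is a physical vacuum boundary for all $s<1/g(1)$.
\end{remark}

For $\gamma=\frac43$, homologous collapse goes back to Goldreich and Weber \cite{GW}. For $\gamma>\frac43$, collapse to a point is excluded in \cite{DLYY}. In the range $1<\gamma<\frac43$ there are also self-similar collapsing solutions of infinite mass, in which the pressure is not negligible \cite{GHJS}. Chen and Lin \cite{CL} have recently constructed white dwarfs whose shells all collapse at the same time. The survey \cite{H} describes the subject, including the original proof of Theorem~\ref{T:MAIN}.

Three ideas below come from \cite{GHJ}. The first is the time variable $\tau$. The second is to build an approximate solution from ODEs in $\tau$, changing the base point of integration once the decay is fast enough. The third is to solve for the remainder away from the singularity, with a large power of $\tau$ as a weight. No lemma of \cite{GHJ} is used.

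The remainder is treated differently. In \cite{GHJ} its equation is commuted with spatial operators, in the weighted spaces of Jang and Masmoudi \cite{JM}. This calls for special classes of vector fields at the center, a cancellation at the vacuum boundary, a family of Hardy--Sobolev embeddings, and a degenerate local existence theory. We need none of these, because we commute with a time derivative alone. The idea of estimating time derivatives first and recovering normal derivatives from the equation is familiar from the vacuum problems studied by Coutand and Shkoller \cite{CS} and by Luo, Xin and Zeng \cite{LXZ}. Here the estimates close with no spatial derivative other than the Jacobian itself.

We quote two classical results: the Gagliardo--Nirenberg--Moser inequality \eqref{E:GN}, and local existence for strictly hyperbolic systems on an interval (Theorem~\ref{T:LOCAL}).

\subsection{Logarithmic time and volume variables}

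We use the coordinates $(t,r)$, where $t:=\log\tau\in(-\infty,0]$, and write a dot for $\pa_t$. In these coordinates the operator $r\pa_r$ at fixed $s$ becomes
\[
\Lambda:=r\pa_r+m\pa_t,\qquad m:=\frac{(1-\tau)b}{\tau}.
\]
Our unknowns are $U:=(\chi/\chid)^3$ and $Z:=\J[\chi]/\J[\chid]$. Since $\J[\chi]=\chi^3+\frac13\Lambda\chi^3$ and $3+2m=3p/\tau$, they are related \emph{linearly}:
\begin{equation}\label{E:Z}
Z=U+DU,\qquad D:=\frac{\tau}{3p}\Lambda .
\end{equation}
With $V=\chi^3=\tau^2U$ we compute
\[
\frac{3\chi^2}{g^2}\Big(\chi_{ss}+\frac G{\chi^2}\Big)=V_{\tau\tau}-\frac{2V_\tau^2}{3V}+\frac23=L(U-1)-\frac{2\dot U^2}{3U},
\qquad L:=(\pa_t+1)(\pa_t-\tfrac23).
\]
Thus \eqref{E:PDE} is equivalent to
\begin{equation}\label{E:F}
F[U]:=E[U]+r^{-2}\,\Pi(Z^{-\gamma})=0,
\end{equation}
where
\[
E[U]:=U^{-4/3}\Big(L(U-1)-\frac{2\dot U^2}{3U}\Big),\qquad
\Pi\varphi:=\frac{3\ve\tau^{8/3}}{g^2w^\alpha}\,\Lambda\big(w^{1+\alpha}(\tau p)^{-\gamma}\varphi\big).
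\]

\subsection{Method and outline of the proof}

We shall commute with $k:=\lfloor\alpha\rfloor+6$ time derivatives. As $\alpha>3$, we have $\alpha+5<k<3\alpha$. We can therefore fix an irrational $\delta>0$ with
\begin{equation}\label{E:DELTA}
\delta\le\tfrac43-\gamma,\qquad \alpha+5+\delta\le k,\qquad (1-\delta)(3\alpha+1)>k+1 .
\end{equation}
Set
\begin{gather*}
\theta:=\tfrac{11}3-\gamma+\delta\in(2,3),\qquad h:=(\ve\tau^\theta)^{1/2},\qquad \lambda:=h^{2-2\delta},\\
M:=\lceil2(k+2)/\delta\rceil,\qquad n_*:=(2M+2)/\delta .
\end{gather*}
The size of the pressure is measured by $\kappa:=\ve\tau^{5/3-\gamma}p^{1-\gamma}$. For $n\ge n_*$ we have
\begin{equation}\label{E:KAPPA}
\kappa\le\ve\tau^\delta,\qquad \frac{\kappa r^n}{p}\lesssim\ve\tau^\delta r^{2M+2},\qquad \frac{\kappa r^{2n-2}}{p^2}\lesssim\ve .
\end{equation}
The first bound follows from $p\ge\tau$. The second follows from
\[
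r^{n-2M-2}\tau^{5/3-\gamma-\delta}p^{-\gamma}\lesssim p^{8/3-2\gamma-\delta-(2M+2)/n}\le1,
\]
and it implies the third.

\medskip\noindent
\emph{Step 1. The approximate solution (Section~\ref{S:APP}).}
Finitely many Picard iterations give the following. The last term in \eqref{E:APP2} reflects the limited smoothness of $g$ at $r=1$.

\begin{theorem}\label{T:APP}
For small $\ve$ there is a smooth function $\Ua$ on $(-\infty,0]\times(0,1)$ such that, with $\Za:=\Ua+D\Ua$ and for all $i\ge0$,
\begin{align}
|\pa_t^i(\Ua-1)|+|\pa_t^i(\Za-1)|&\lesssim\ve\tau^\delta,\label{E:APP1}\\
|\pa_t^iF[\Ua]|&\lesssim h^{k+2}+w^\alpha\mathbf 1_{\{1-r\le2\lambda\}} .\label{E:APP2}
\end{align}
\end{theorem}

\noindent
\emph{Step 2. A regular problem for the remainder (Section~\ref{S:REM}).}
We cut away all three singular sets at once. Fix a smooth function $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\eta<\frac14$ put $f:=\psi(-\eta t)F[\Ua]$. Writing $z:=u+Du$, we seek $u$ on $(-\infty,0]\times[\eta,1-\eta]$ such that
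\begin{equation}\label{E:ETA}
F[\Ua+u]-F[\Ua]+f=0,\qquad u|_{r=\eta}=0,\qquad z|_{r=1-\eta}=0,\qquad u|_{t\le-2/\eta}=0 .
\end{equation}

\begin{theorem}[The $\eta$-problem]\label{T:ETA}
For all $\ve$ below a threshold independent of $\eta$, problem \eqref{E:ETA} has a smooth solution. On every unit interval $I\subset(-\infty,0]$ it satisfies, uniformly in $r$ and $\eta$,
\begin{equation}\label{E:SUP}
\|u(\cdot,r)\|_{H^4(I)}+\|z(\cdot,r)\|_{H^3(I)}\lesssim h^3 .
\end{equation}
\end{theorem}

\noindent
\emph{Step 3. Energy and pointwise bounds (Sections~\ref{S:ENERGY} and~\ref{S:POINT}).}
We regard \eqref{E:ETA} as a first-order system in $r$ for the enclosed volume and the pressure. Its right-hand sides contain only $t$-derivatives, so every nonlinear estimate concerns functions of $t$ at a fixed $r$. The energy identity controls $k$ derivatives in a weighted $L^2$ sense. We then integrate the volume outward from the center and the pressure inward from the vacuum. Each round costs one $t$-derivative and one factor $h^{-1}$, and improves the behavior at both endpoints. After $k-3$ rounds we reach \eqref{E:SUP}.

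\medskip\noindent
\emph{Step 4. Conclusion (Section~\ref{S:LIMIT}).}
We let $\eta\to0$ and check regularity at $r=0$ and $r=1$. Local existence for \eqref{E:ETA} is discussed in Appendix~\ref{A:LOCAL}.

\subsection{Notation}

Constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\gamma$, $w$ and the number of derivatives taken. They never depend on $\ve$, $\eta$, $r$ or the time interval. We decrease $\ve$ finitely many times without comment. We write $\varphi^{(j)}=\pa_t^j\varphi$.

A positive function $\Omega$ is \emph{tempered} if $|\Omega^{(i)}|\lesssim\Omega$ for all $i$. Products of powers of $\ve,\tau,p$ are tempered. On a unit $t$-interval $I$ a tempered function is comparable to any one of its values, which we denote by the same letter. With this convention $\|\Omega\varphi\|_{H^j(I)}\approx\Omega\|\varphi\|_{H^j(I)}$.

\section{The approximate solution}\label{S:APP}

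\subsection{Two algebras}

Put $\varrho:=(\ve\tau)^\delta$ and $W:=1+\tau/(w+\lambda)$. Let $\cA$, respectively $\cB$, be the set of smooth $\ve$-dependent functions $\varphi$ on $(-\infty,0]\times(0,1)$ such that for all $i,\ell\ge0$
\[
|\pa_t^i(r\pa_r)^\ell\varphi|\lesssim1+w^{\alpha-\ell},\qquad\text{respectively}\qquad
|\pa_t^i(r\pa_r)^\ell\varphi|\lesssim1+Ww^{\alpha-\ell}.
\]
A \emph{weight} $\omega$ is a product of powers of $\ve,\tau,r$.

Since $wW\lesssim1$, a product of factors $1+Ww^{\alpha-\ell_i}$ is $O(1+Ww^{\alpha-\sum\ell_i})$. The same holds with $W$ replaced by $1$. The product and chain rules now give the following.

\begin{itemize}
\item[(a)] $\cA\subset\cB$ are algebras, and $w\cB\subset\cA$. Both are closed under composition with functions that are smooth near a fixed compact set containing the range.
\item[(b)] The operators $\pa_t$ and $wr\pa_r$ preserve $\omega\cA$ and $\omega\cB$.
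\item[(c)] $g^{\pm1}\in\cA$, and $b$ and $rw'$ belong to $r^n\cA$. Indeed, $G=4\pi\int_0^1w(rx)^\alpha x^2dx$ is smooth on $[0,1)$, hence so is $b/r^n$ by (w3). Applying $r\pa_r$ to $2\pi w^\alpha=(\frac32-b)G$ gives the same for $rw'/r^n$. Near $r=1$ we use $|\pa_r^\ell w^\alpha|\lesssim w^{\alpha-\ell}$ and \eqref{E:B}.
\item[(d)] For real $a$, the function $\mu=\omega p^a$ satisfies $|\pa_t^i(r\pa_r)^\ell\mu|\lesssim\mu(1+w^{\alpha-\ell})$, because $p\in\tau\cA+r^n\cA$ and $p\approx\tau+r^n$. Hence $\mu\in\cA$ if $\mu\lesssim1$, and $\mu\cB\subset\cA$ if $\mu W\lesssim1$.
\end{itemize}

\subsection{Pressure, smoothing and solution operators}

\begin{lemma}\label{L:PI}
$\Pi$ maps $\omega\cB$ into $\varrho\,\omega\cA$, and $\Pi1\in\ve\tau^\delta r^{2M+2}\cA$.
\end{lemma}

\begin{proof}
Expanding $\Lambda$ gives $\Pi=3g^{-2}\kappa\big(\frac\tau p\Pi_1+w\Pi_2\big)$, where
\[
\Pi_1=wr\pa_r+(1+\alpha)rw'-\gamma\frac{wr\,\pa_rp}{p},\qquad
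\Pi_2=\frac{(1-\tau)b}{p}\Big(\pa_t-\gamma-\gamma\frac{\dot p}p\Big).
\]
By (a)--(d), $\Pi_1$ and $\Pi_2$ preserve $\omega\cB$ and send $1$ into $(r^n/p)\cA$. The second claim thus follows from \eqref{E:KAPPA} and (d).

For the first claim, $\kappa w\cB\subset\varrho\cA$ by (a), (d) and \eqref{E:KAPPA}. By (d) it remains to see that $\kappa\tau W/p\lesssim\varrho$. For $r\le\frac12$ this is clear, since $W\lesssim1$. For $r\ge\frac12$ we have $p\approx1$, so
\[
\kappa\tau W/p\lesssim\kappa+\ve\tau^{11/3-\gamma}\lambda^{-1}=\kappa+(h^2/\tau)^\delta\lesssim\varrho .\qedhere
\]
\end{proof}

The derivative $\pa_r$ does not preserve $\cA$ at $r=1$. We therefore replace each iterate by a Taylor polynomial in a layer of width $\lambda$. For $\varphi\in\omega\cA$ set
\[
\mathcal T\varphi:=\sum_{0\le\ell<\alpha}\pa_r^\ell\varphi(t,1)\frac{(r-1)^\ell}{\ell!},\qquad
S\varphi:=\varphi-\psi\Big(\frac{1-r}\lambda\Big)(\varphi-\mathcal T\varphi).
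\]
The boundary values exist and are smooth in $t$, because $w^{\alpha-\ell-1}$ is integrable for $\ell<\alpha$.

\begin{lemma}\label{L:S}
If $\varphi\in\omega\cA$, then $S\varphi\in\omega\cA$, $DS\varphi\in\omega\cB$, and $|\pa_t^i(\varphi-S\varphi)|\lesssim\omega w^\alpha\mathbf 1_{\{1-r\le2\lambda\}}$.
\end{lemma}

\begin{proof}
We have $3D=\frac\tau p\,r\pa_r+\frac{(1-\tau)b}p\pa_t$, and both coefficients lie in $\cA$. For $r\le\frac12$ we have $S\varphi=\varphi$, and the claims are clear.

Let $r\ge\frac12$. There $|\pa_t^i\pa_r^\ell(\varphi-\mathcal T\varphi)|\lesssim\omega w^{\alpha-\ell}$. For $\ell\ge\alpha$ this follows from the definition of $\cA$, and for $\ell<\alpha$ it follows by integration from $r=1$. This proves the last claim. The function $S\varphi-\mathcal T\varphi$ obeys the same bounds, since $w\approx\lambda$ wherever the cutoff is not locally constant. It also vanishes unless $w\gtrsim\lambda$. All derivatives of $\mathcal T\varphi$ are $O(\omega)$. Therefore
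\[
|\pa_t^i\pa_r^\ell S\varphi|\lesssim\omega(1+w^{\alpha-\ell}),\qquad
\tau|\pa_t^i\pa_r^{\ell+1}S\varphi|\lesssim\omega\Big(1+\frac{\tau w^{\alpha-\ell}}{w+\lambda}\Big).
\]
As $p\approx1$ in this region, the first two claims follow.
\end{proof}

\begin{lemma}\label{L:ODE}
Suppose that the exponent $a$ of $\tau$ in $\omega$ is positive and different from $\frac23$. Then for every $\varphi\in\omega\cA$ there is $v\in\omega\cA$ with $Lv=\varphi$.
\end{lemma}

\begin{proof}
It suffices to solve $\dot v-cv=\varphi$ for $c\in\{-1,\frac23\}$. Take $v=\int_{t_*}^te^{c(t-t')}\varphi(t',r)\,dt'$, with $t_*=-\infty$ if $a>c$ and $t_*=0$ if $a<c$. This operation preserves the bound $O(\tau^a)$ at each $r$ and commutes with $r\pa_r$. The $t$-derivatives are bounded by means of the equation.
\end{proof}

\subsection{Proof of Theorem~\ref{T:APP}}

We have $F[1+v]=(1+v)^{-4/3}(Lv-\cN[v])$, where
\[
\cN[v]:=\frac{2\dot v^2}{3(1+v)}-(1+v)^{4/3}r^{-2}\,\Pi\big((1+v+Dv)^{-\gamma}\big).
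\]
For $0\le j\le M$ let $\omega_j:=\ve\tau^\delta\varrho^jr^{2(M-j)}$. We construct $v_j\in\ve\tau^\delta\cA$ such that
\[
f_j:=\cN[Sv_j]-Lv_j\in\omega_j\cA .
\]
By Lemma~\ref{L:PI} we may take $v_0=0$.

Suppose $v_j$ is given and $j<M$. Since $\delta$ is irrational, Lemma~\ref{L:ODE} provides $v_{j+1}\in v_j+\omega_j\cA$ with $L(v_{j+1}-v_j)=f_j$. Then $f_{j+1}=\cN[Sv_{j+1}]-\cN[Sv_j]$. By Lemma~\ref{L:S} and (a), when $v$ changes from $Sv_j$ to $Sv_{j+1}$, the three functions
\[
\frac{\dot v^2}{1+v},\qquad (1+v)^{4/3}\in\cA,\qquad (1+v+Dv)^{-\gamma}\in\cB
\]
change by elements of $\ve\tau^\delta\omega_j\cA$, $\omega_j\cA$ and $\omega_j\cB$, respectively. Lemma~\ref{L:PI} gives $f_{j+1}\in\varrho r^{-2}\omega_j\cA=\omega_{j+1}\cA$, which completes the induction.

Set $\Ua:=1+Sv_M$. Then \eqref{E:APP1} follows from Lemma~\ref{L:S}. So does \eqref{E:APP2}, because
\[
\Ua^{4/3}F[\Ua]=L(Sv_M-v_M)-f_M\qquad\text{and}\qquad \omega_M\le(\ve\tau)^{2(k+2)}\le h^{k+2}.
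\]
\qed

\section{Remainder equations and preparatory bounds}\label{S:REM}

\subsection{The system for volume and pressure}

From now on $U=\Ua+u$ and $Z=\Za+z$. Put
\[
y:=\gamma^{-1}(\Za^{-\gamma}-Z^{-\gamma}),\qquad e:=E[U]-E[\Ua].
\]
The relation $z=u+Du$ and the equation in \eqref{E:ETA} read
\begin{align}
\Lambda(r^3\tau^2u)&=3r^3\tau p\,z,\label{E:VOL}\\
3\gamma\ve\,\Lambda\big(w^{1+\alpha}(\tau p)^{-\gamma}y\big)&=g^2r^2w^\alpha\tau^{-8/3}(e+f).\label{E:PRES}
\end{align}
Solved for the radial derivatives, they become
\begin{align}
\pa_r(r^3u)&=r^2\big(3\tau^{-1}pz-m(\dot u+2u)\big),\label{E:VOLR}\\
\pa_r(w^{1+\alpha}y)&=\frac{g^2p^\gamma\tau^{1+\delta}}{3\gamma h^2}\,rw^\alpha(e+f)-\frac{w^{1+\alpha}}r\big(m\dot y-\gamma y\,\Lambda\log(\tau p)\big).\label{E:PRESR}
\end{align}
The functions $m$ and $\Lambda\log(\tau p)$, and all their $t$-derivatives, are $O(r^n/\tau)$.

By \eqref{E:APP2} and the last inequality in \eqref{E:DELTA}, there is $c_0>0$ such that
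\begin{equation}\label{E:SOURCE}
\int_0^1w^\alpha|f^{(i)}|^2\,dr\lesssim h^{2k+4}+\lambda^{3\alpha+1}\lesssim h^{2k+2+c_0}.
\end{equation}

Until the end of Section~\ref{S:POINT}, $u$ denotes a smooth solution of \eqref{E:ETA} for $t\le T$, where $T\le0$, that satisfies the a priori bound
\begin{equation}\label{E:BOOT}
|u|+|\dot u|+|\ddot u|+|z|+|\dot z|\le\ve .
\end{equation}

\subsection{Nonlinear estimates}

In this subsection $r$ is fixed, and all norms are taken on a unit interval $I\subset(-\infty,T]$. The Gagliardo--Nirenberg--Moser inequality \cite{Mo,Ni} states that for smooth, possibly vector-valued $\varphi$,
\begin{equation}\label{E:GN}
\big\||\varphi^{(i_1)}|\cdots|\varphi^{(i_d)}|\big\|_{L^2}\lesssim\|\varphi\|_{L^\infty}^{d-1}\|\varphi\|_{H^j}
\qquad\text{if } i_1+\dots+i_d\le j .
\end{equation}

\begin{lemma}\label{L:MOSER}
Let $N(t,\varphi)$ have bounded derivatives of all orders for $|\varphi|\le\frac14$. Assume that $N(t,0)=0$ and $|\pa_t^iN_\varphi(t,0)|\lesssim\ve$ for all $i$. If $|\varphi|+|\dot\varphi|\lesssim\ve$ on $I$, then the composition $N=N(t,\varphi(t))$ satisfies, for all $j\ge0$,
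\[
\|N\|_{H^j}+\|N^{(j+1)}-N_\varphi\varphi^{(j+1)}\|_{L^2}\lesssim\ve\|\varphi\|_{H^j}.
\]
\end{lemma}

\begin{proof}
By the chain rule, $N^{(j+1)}-N_\varphi\varphi^{(j+1)}$ is a sum of terms
\[
(\pa_t^i\pa_\varphi^dN)(t,\varphi)\,\varphi^{(i_1)}\cdots\varphi^{(i_d)},\qquad 1\le i_l\le j,\quad \textstyle\sum i_l\le j+1 .
\]
The first factor is $O(\ve|\varphi|)$ if $d=0$ and $O(\ve)$ if $d=1$. If $d\ge2$, we apply \eqref{E:GN} to $\dot\varphi$. This bounds the second norm. The bound on the first follows, since $N=O(\ve|\varphi|)$ and $N_\varphi=O(\ve)$.
\end{proof}

Put $\nu_1:=Z^{-\gamma-1}-1$ and $\nu_2:=U^{-4/3}-1$. By \eqref{E:APP1} and \eqref{E:BOOT}, $|\nu_i|+|\dot\nu_i|\lesssim\ve$.

\begin{corollary}\label{C:NL}
For all $j\ge0$,
\begin{equation}\label{E:NL1}
\|y-z\|_{H^j}\lesssim\ve\|z\|_{H^j},\qquad \|e-Lu\|_{H^j}\lesssim\ve\|u\|_{H^{j+2}} .
\end{equation}
At top order,
\begin{equation}\label{E:NL2}
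\begin{aligned}
\|(y-z)^{(k)}-\nu_1z^{(k)}\|_{H^1}&\lesssim\ve\|z\|_{H^k},\\
\|(e-Lu)^{(k)}-\nu_2u^{(k+2)}\|_{L^2}&\lesssim\ve\|u\|_{H^{k+1}} .
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{E:APP1}, Lemma~\ref{L:MOSER} applies to $N=y-z$ with $\varphi=z$, and $N_\varphi=\nu_1$. For the $H^1$ bound we use it with $j=k-1$ and $j=k$, together with $\dot\nu_1=O(\ve)$.

Next,
\[
E[U]=\pa_t(U^{-4/3}\dot U)+U^{-4/3}\Big(\frac{2\dot U^2}{3U}+\frac13\dot U-\frac23(U-1)\Big),
\]
and the linearization of $E$ at $U=1$ is $L$. Hence $e-Lu=\pa_tN_1+N_2$, where $N_1$ and $N_2$ satisfy the hypotheses of Lemma~\ref{L:MOSER} with $\varphi=(u,\dot u)$, and $\pa N_1/\pa\dot u=\nu_2$. The bounds on $e-Lu$ follow.
\end{proof}

\section{Energy estimates}\label{S:ENERGY}

\subsection{Energies}

Set $\sigma:=k\theta/2$ and define
\[
\xi:=\tau^{-\sigma}u,\qquad \zeta:=\tau^{-\sigma-1}pz,\qquad K:=\tau^{-\theta},\qquad A:=3\gamma\ve\tau^{-\delta}p^{-\gamma-1}.
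\]
Both $K$ and $A$ are tempered. Since $\dot p\ge0$, both decrease at a definite rate:
\begin{equation}\label{E:MONO}
\dot K=-\theta K,\qquad \dot A\le-\delta A .
\end{equation}
We collect the nonlinear terms in
\[
R_1:=A\tau^{-\sigma-1}p\,(y-z),\qquad R_2:=K\tau^{-\sigma}(e-Lu).
\]
In terms of $X:=r^3\xi$ and $Y:=w^{1+\alpha}(A\zeta+R_1)$, equations \eqref{E:VOL}--\eqref{E:PRES} become
\begin{equation}\label{E:XY}
\begin{aligned}
\Lambda X+(\sigma+2)mX&=3r^3\zeta,\\
\Lambda Y+(\sigma+\theta-\tfrac83)mY&=g^2r^2w^\alpha\big(KL_\sigma\xi+R_2+K\tau^{-\sigma}f\big),
\end{aligned}
\end{equation}
where $L_\sigma:=(\pa_t+\sigma+1)(\pa_t+\sigma-\frac23)$.

In this section $\int$ without limits means $\int_{-\infty}^Tdt$ at fixed $r$. All integrands vanish for $t\le-2/\eta$. We put
\begin{gather*}
\|\varphi\|_{j,\Omega}^2:=\sum_{i=0}^j\Big(\int\Omega|\varphi^{(i)}|^2+\Omega|\varphi^{(i)}|^2\Big|_{t=T}\Big),\\
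\cE_j(r):=r^4w^\alpha\|\xi\|_{j+1,K}^2+r^2w^{1+\alpha}\|\zeta\|_{j,A}^2\quad(j\ge0),\qquad \cE_{-1}:=0 .
\end{gather*}

\subsection{Estimates at a fixed radius}

\begin{lemma}[Coercivity]\label{L:COERC}
There are $c,C>0$ such that for $0\le j\le k$
\[
Q_j:=g^2r^4w^\alpha\int\xi^{(j+1)}(KL_\sigma\xi)^{(j)}+3r^2w^{1+\alpha}\int\zeta^{(j+1)}(A\zeta)^{(j)}\ge c\,\cE_j-C\cE_{j-1}.
\]
\end{lemma}

\begin{proof}
We have $(KL_\sigma\xi)^{(j)}=K(\pa_t-\theta)^jL_\sigma\xi$ and $(A\zeta)^{(j)}=A\zeta^{(j)}+j\dot A\zeta^{(j-1)}+\cdots$. For $j\ge1$, integration by parts gives
\begin{align*}
\int\xi^{(j+1)}(KL_\sigma\xi)^{(j)}&=\tfrac12K|\xi^{(j+1)}|^2\Big|_{t=T}+\big(2\sigma+\tfrac13-j\theta+\tfrac\theta2\big)\int K|\xi^{(j+1)}|^2\\
&\qquad+O(\|\xi\|_{j+1,K}\|\xi\|_{j,K}),\\
\int\zeta^{(j+1)}(A\zeta)^{(j)}&=\tfrac12A|\zeta^{(j)}|^2\Big|_{t=T}-(j+\tfrac12)\int\dot A|\zeta^{(j)}|^2+O(\|\zeta\|_{j,A}\|\zeta\|_{j-1,A}).
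\end{align*}
The claim follows from $2\sigma\ge j\theta$, \eqref{E:MONO} and Young's inequality. For $j=0$ the second error term is absent, and the first is exactly
\[
\tfrac12(\sigma+1)(\sigma-\tfrac23)\Big(K\xi^2\Big|_{t=T}+\theta\int K\xi^2\Big).
\]
Since $\sigma>\frac23$, this term controls $\|\xi\|^2_{0,K}$.
\end{proof}

\begin{lemma}[Error terms]\label{L:ERR}
We have $\|R_1\|_{k,1/A}\lesssim\ve\|\zeta\|_{k,A}$, and for $0\le j\le k$
\[
\Big|\int\zeta^{(j+1)}R_1^{(j)}\Big|\lesssim\ve\|\zeta\|_{k,A}^2,\qquad
\Big|\int\xi^{(j+1)}R_2^{(j)}\Big|\lesssim\ve\|\xi\|_{k+1,K}^2 .
\]
\end{lemma}

\begin{proof}
Write $R_1^{(k)}=A\nu_1\zeta^{(k)}+\tilde R_1$ and $R_2^{(k)}=K\nu_2\xi^{(k+2)}+\tilde R_2$. All weights are tempered, so Corollary~\ref{C:NL} and the product rule give, on each unit interval,
\[
\|R_1\|_{H^k}+\|\tilde R_1\|_{H^1}\lesssim\ve A\|\zeta\|_{H^k},\qquad
\|R_2\|_{H^{k-1}}+\|\tilde R_2\|_{L^2}\lesssim\ve K\|\xi\|_{H^{k+1}} .
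\]
We sum over the intervals $[T-i-1,T-i]$, $i\ge0$, and use $H^1\subset C^0$ for the values at $T$. This bounds $\|R_1\|_{k,1/A}$. By the Cauchy--Schwarz inequality it also settles the cases $j<k$ and the contribution of $\tilde R_2$. The remaining integrals are
\[
\tfrac12\int A\nu_1\,\pa_t|\zeta^{(k)}|^2,\qquad \int\tilde R_1\,\pa_t\zeta^{(k)},\qquad \tfrac12\int K\nu_2\,\pa_t|\xi^{(k+1)}|^2 .
\]
Each obeys the stated bound after one integration by parts.
\end{proof}

\subsection{The energy inequality}

\begin{proposition}\label{P:ENERGY}
Under \eqref{E:BOOT} we have $\int_\eta^{1-\eta}\cE_k\,dr\lesssim\ve^{k+1}$.
\end{proposition}

\begin{proof}
Let $0\le j\le k$. Apply $\pa_t^{j+1}$ to the first equation in \eqref{E:XY} and multiply by $Y^{(j)}/r$. Apply $\pa_t^j$ to the second and multiply by $X^{(j+1)}/r$. Add the results and integrate in $t$. We obtain
\begin{equation}\label{E:ID}
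\begin{aligned}
\pa_r\int X^{(j+1)}Y^{(j)}+\mathcal C_j=Q_j&+3r^2w^{1+\alpha}\int\zeta^{(j+1)}R_1^{(j)}\\
&+g^2r^4w^\alpha\int\xi^{(j+1)}\big(R_2+K\tau^{-\sigma}f\big)^{(j)},
\end{aligned}
\end{equation}
where $\mathcal C_j$ collects the terms that contain $m$ or its derivatives.

The two terms of highest order in $\mathcal C_j$ combine into $r^{-1}\int m\,\pa_t(X^{(j+1)}Y^{(j)})$, which we integrate by parts. After this, $\mathcal C_j$ consists of integrals, and one value at $T$, of expressions $O(r^{n-1}/\tau)X^{(i)}Y^{(i')}$ with $i\le j+1$ and $i'\le j$. Lemma~\ref{L:ERR} gives $\|Y\|_{k,1/A}\lesssim w^{1+\alpha}\|\zeta\|_{k,A}$, and by \eqref{E:KAPPA}
\[
\Big(\frac{r^{n-1}}\tau\Big)^2\frac AK=3\gamma\,\frac{\kappa r^{2n-2}}{p^2}\lesssim\ve .
\]
Hence $|\mathcal C_j|\lesssim\sqrt\ve\,r^3w^{1+\alpha}\|\xi\|_{k+1,K}\|\zeta\|_{k,A}\lesssim\sqrt\ve\,\cE_k$.

Now integrate \eqref{E:ID} in $r$. The first term drops out, because $X=0$ at $r=\eta$ and $Y=0$ at $r=1-\eta$. Since $K\tau^{-2\sigma}=\ve^{k+1}h^{-2k-2}$, the bound \eqref{E:SOURCE} gives
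\[
\sum_{i\le k}\int_{-\infty}^T\!\int_0^1w^\alpha K\tau^{-2\sigma}|f^{(i)}|^2\,dr\,dt\lesssim\ve^{k+1}.
\]
Put $\mathsf E_j:=\int_\eta^{1-\eta}\cE_j\,dr$. Lemmas~\ref{L:COERC} and~\ref{L:ERR} yield
\[
\mathsf E_j\lesssim\mathsf E_{j-1}+\sqrt\ve\,\mathsf E_k+(\ve^{k+1}\mathsf E_k)^{1/2},\qquad 0\le j\le k .
\]
By induction on $j$ we get $\mathsf E_k\lesssim\sqrt\ve\,\mathsf E_k+(\ve^{k+1}\mathsf E_k)^{1/2}$. For small $\ve$ this proves the claim.
\end{proof}

\section{Pointwise bounds and proof of Theorem~\ref{T:ETA}}\label{S:POINT}

\begin{proposition}\label{P:POINT}
Under \eqref{E:BOOT}, the bound \eqref{E:SUP} holds on every unit interval $I\subset(-\infty,T]$.
\end{proposition}

\begin{proof}
Define the following functions of $r$:
\[
\su_j:=h^{-j-1}\|u\|_{H^{j+1}(I)},\qquad \sz_j:=h^{-j}\tau^{-1}\|z\|_{H^j(I)},\qquad \sff_j:=h^{-j-1}\|f\|_{H^k(I)} .
\]
Proposition~\ref{P:ENERGY}, the bound $Ap^2\gtrsim\ve$ and \eqref{E:SOURCE} give
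\begin{equation}\label{E:START}
\int_\eta^{1-\eta}\big(r^4w^\alpha(\su_k^2+\sff_k^2)+r^2w^{1+\alpha}\sz_k^2\big)\,dr\lesssim1 .
\end{equation}

Let $1\le j\le k$. Integrate \eqref{E:VOLR} from $\eta$ to $r$ and take the $H^j(I)$ norm. Integrate \eqref{E:PRESR} from $r$ to $1-\eta$ and take the $H^{j-1}(I)$ norm. By \eqref{E:NL1}, $y$ and $z$ have comparable norms, and $\|e\|_{H^{j-1}}\lesssim\|u\|_{H^{j+1}}$. Since $h\le\tau$ and $n\ge2$, we find
\begin{align}
\su_{j-1}(r)&\lesssim r^{-3}\int_\eta^rx^2(\sz_j+x\su_j)\,dx,\label{E:I1}\\
\sz_{j-1}(r)&\lesssim w(r)^{-1-\alpha}\int_r^{1-\eta}xw^\alpha(\su_j+\sff_j+w\sz_j)\,dx .\label{E:I2}
\end{align}

We claim that for $3\le j\le k-1$
\begin{equation}\label{E:IND}
\su_j\lesssim1+r^{k-j-5/2}+w^{(4+\delta-j)/2},\qquad
\sz_j\lesssim1+r^{k-j-3/2}+w^{(3+\delta-j)/2}.
\end{equation}
Recall that $w\approx1-r$. The Cauchy--Schwarz inequality and \eqref{E:START}--\eqref{E:I2} give
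\begin{align*}
\su_{k-1}&\lesssim r^{-3}\Big(\int_0^rx^2w^{-1-\alpha}dx\Big)^{1/2}\lesssim r^{-3/2}+w^{-\alpha/2},\\
\sz_{k-1}&\lesssim w^{-1-\alpha}\Big(\int_r^1x^{-2}w^\alpha dx\Big)^{1/2}\lesssim r^{-1/2}+w^{-(1+\alpha)/2}.
\end{align*}
Since $\alpha+5+\delta\le k$, this proves \eqref{E:IND} for $j=k-1$.

Assume \eqref{E:IND} for some $j\ge4$. By \eqref{E:DELTA},
\[
(1-\delta)(2\alpha+j-4-\delta)\ge(1-\delta)\big(3\alpha+1-(k-j)\big)\ge j+1 .
\]
Hence $w^\alpha\lesssim h^{j+1}w^{(4+\delta-j)/2}$ wherever $w\lesssim\lambda$. By \eqref{E:APP2}, $\sff_j$ therefore obeys the bound stated for $\su_j$. So does $w\sz_j$, while $r\su_j$ obeys the bound stated for $\sz_j$. We insert these bounds in \eqref{E:I1}--\eqref{E:I2} and integrate the powers:
\[
\su_{j-1}\lesssim1+r^{k-j-3/2}+w^{(5+\delta-j)/2},\qquad \sz_{j-1}\lesssim1+w^{(4+\delta-j)/2}.
\]
No logarithm arises, as $\delta$ is irrational. The second integral converges at $r=1$, as $j\le\alpha+5$. This proves \eqref{E:IND} for $j-1$.

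Since $k\ge9$, the case $j=3$ of \eqref{E:IND} gives $\su_3+\sz_3\lesssim1$, which implies \eqref{E:SUP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ETA}]
Start from the zero solution on $t\le-2/\eta$, and continue it by Proposition~\ref{P:LOCAL}. As long as \eqref{E:BOOT} holds, Proposition~\ref{P:POINT} and the embedding $H^1(I)\subset C^0(I)$ bound its left-hand side by $Ch^3\le C\ve^{3/2}\le\ve/2$. By continuity and Proposition~\ref{P:LOCAL}, the solution exists and satisfies \eqref{E:BOOT} up to $t=0$. Proposition~\ref{P:POINT} then gives \eqref{E:SUP}.
\end{proof}

\section{Compactness as $\eta\to0$ and proof of Theorem~\ref{T:MAIN}}\label{S:LIMIT}

\noindent\textbf{The limit.}
By \eqref{E:SUP} and \eqref{E:NL1}, the maps $r\mapsto(u,y)(\cdot,r)$ are bounded in $H^4(I)\times H^3(I)$. By \eqref{E:VOLR}--\eqref{E:PRESR}, they are Lipschitz in $H^3(I)\times H^2(I)$ on compact subsets of $(0,1)$. Both statements are uniform in $\eta$. By interpolation and the Arzel\`a--Ascoli theorem, there is a sequence $\eta\to0$ along which these maps converge in $C^3(I)\times C^2(I)$, locally uniformly in $r$, for every $I$.

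The limit satisfies \eqref{E:SUP}, and it solves \eqref{E:VOLR}--\eqref{E:PRESR} with $f=F[\Ua]$. Thus $F[U]=0$, and $\chi:=\chid U^{1/3}$ solves \eqref{E:PDE} for $0<r<1$. Since $h^3\le\ve\tau^\delta$, the bound \eqref{E:MAIN} follows there from \eqref{E:APP1} and \eqref{E:SUP}.

\medskip\noindent\textbf{Regularity up to $r=0$ and $r=1$.}
We return to the variables $(s,r)$ and work near a point of $\Xi$. The functions $V=\chi^3$ and $J=\J[\chi]$ are bounded above and below there. By \eqref{E:APP1} and \eqref{E:SUP}, as functions of $s$ they are bounded in $C^3$ and $C^{2,1/2}$ respectively, uniformly in $r$. Interpolation therefore gives:
\begin{itemize}
\item[$(*)$] if $V$ or $J$ is Lipschitz in $r$, then that function and its first two $s$-derivatives extend continuously to the endpoint.
\end{itemize}
The equations read
\begin{equation}\label{E:SR}
V_r=\frac{3(J-V)}r,\qquad (w^{1+\alpha}J^{-\gamma})_r=-rw^\alpha\Psi,\qquad \Psi:=\frac{\chi_{ss}+G\chi^{-2}}{\ve\chi^2}.
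\end{equation}
They imply $V_{rr}=(3J_r-4V_r)/r$, and they show that $V$ is $C^2$ for $0<r<1$.

Near $r=1$, the first equation shows that $V$ and $V_{ss}$, and hence $\Psi$, are Lipschitz in $r$. We integrate the second equation from $r=1$ and rescale the variable of integration:
\[
J^{-\gamma}(s,r)=\int_0^1x^\alpha\,\Gamma(r,x)\,\Psi\big(s,1-x(1-r)\big)\,dx .
\]
Here $\Gamma$ is smooth, because $w/(1-r)$ is smooth and positive. So $J$ is Lipschitz in $r$. By $(*)$ and \eqref{E:SR}, the functions $V_r,V_{rs},V_{rss}$ are continuous up to $r=1$. Then so are $\Psi_r$, $J_r$ and $V_{rr}$, in this order.

Near $r=0$, the functions $\Psi$ and $\Psi_s$ are bounded and $w'/r$ is smooth. The second equation in \eqref{E:SR} thus shows that $J_r$ and $J_{rs}$ are $O(r)$. The first gives
\[
V(s,r)=3\int_0^1x^2J(s,rx)\,dx,
\]
so $V_r$ and $V_{rs}$ are $O(r)$ too. By $(*)$, $\Psi$ is continuous up to $r=0$. Then so are $J_r/r$, $V_r/r$ and $V_{rr}$, in this order.

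Hence $\chi\in C^2(\Xi)$, and \eqref{E:PDE} and \eqref{E:MAIN} extend to $r=0$ and $r=1$ by continuity.

\medskip\noindent\textbf{Properties (1)--(3).}
The first two follow from \eqref{E:MAIN}, \eqref{E:RHO} and \eqref{E:P}. For the third, fix $s$ and let $R=r\chi$. Then $R_r=J/\chi^2>0$, and $R\to0$ as $r\downarrow g^{-1}(1/s)$ by \eqref{E:MAIN}. Since $\rho R^2\,dR=w^\alpha r^2\,dr$, the mass formula follows. The function $g^{-1}(1/s)$ increases continuously to $1$ as $s\to1/g(1)$, so the mass decreases continuously to $0$. \qed

\appendix

\section{Local existence for the $\eta$-problem}\label{A:LOCAL}

We use the classical local theory of mixed problems in one space dimension, in the following form.

\begin{theorem}\label{T:LOCAL}
Let the $3\times3$ matrix $\mathbf A(t,r,\mathbf w)$ and the vector $\mathbf B(t,r,\mathbf w)$ be smooth for $t\le0$, $r_0\le r\le r_1$ and $|\mathbf w|\le\frac14$. Suppose that the eigenvalues of $\mathbf A$ are $\mu_-<0$, $0$ and $\mu_+>0$, and let $\mathbf e_\pm$ be right eigenvectors for $\mu_\pm$. Let $\mathbf l_0,\mathbf l_1\in\mathbb R^3$ satisfy $\mathbf l_0\cdot\mathbf e_+\ne0$ and $\mathbf l_1\cdot\mathbf e_-\ne0$ everywhere. Consider
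\[
\mathbf w_t+\mathbf A\mathbf w_r=\mathbf B,\qquad \mathbf l_0\cdot\mathbf w|_{r=r_0}=0,\qquad \mathbf l_1\cdot\mathbf w|_{r=r_1}=0 .
\]
Let $\mathbf w$ be a smooth solution for $t<T$, where $T\le0$. Suppose that it vanishes for $t\ll0$, has bounded first derivatives, and satisfies $\sup|\mathbf w|<\frac14$. Then it extends uniquely to a smooth solution for $t\le T$, and beyond $T$ if $T<0$.
\end{theorem}

Existence and uniqueness, with a lifespan controlled by the $C^1$ norm, are in Li and Yu \cite{LY}. Higher regularity comes as usual from differentiating in $t$. All compatibility conditions hold, since the solution is given in the past. For the smooth theory of symmetric systems see also \cite{Gu}. The reduction below is the standard one for a wave equation; compare \cite[Section~5]{LRW}.

\begin{proposition}\label{P:LOCAL}
A smooth solution of \eqref{E:ETA} for $t<T$ that satisfies \eqref{E:BOOT} extends smoothly to $t\le T$, and beyond $T$ if $T<0$.
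\end{proposition}

\begin{proof}
Take $\mathbf w=(u,v,z)$ with $v=\dot u$. Equation \eqref{E:VOL} is the constraint
\begin{equation}\label{E:CON}
ru_r+mv+3\tau^{-1}p\,(u-z)=0 .
\end{equation}
Equation \eqref{E:PRES} and the $t$-derivative of \eqref{E:CON} give the system
\[
\dot u=v,\qquad \dot v-c^2Dz=B_1(t,r,\mathbf w),\qquad \dot z-Dv=B_2(t,r,\mathbf w).
\]
Here $c^2:=9\gamma g^{-2}\kappa wr^{-2}U^{4/3}Z^{-\gamma-1}>0$, and all coefficients are smooth for $\eta\le r\le1-\eta$.

Write $D=d\,\pa_r+\beta\pa_t$, where $d=\tau r/(3p)>0$ and $\beta=(1-\tau)b/(3p)$. By \eqref{E:KAPPA}, $c^2\beta^2\lesssim\ve$ uniformly in $\eta$. So the system can be solved for $\dot{\mathbf w}$. Its speeds are $0$ and $\mu_\pm=\pm cd/(1\pm c\beta)$, with $\mathbf e_\pm=(0,\mp c,1)$. The boundary conditions $v|_{r=\eta}=0$ and $z|_{r=1-\eta}=0$ are therefore admissible.

The function $\mathbf w$ and its $t$-derivative are bounded by \eqref{E:BOOT}. Its $r$-derivative is then bounded, with a constant depending on $\eta$, by \eqref{E:CON} and the system. Thus Theorem~\ref{T:LOCAL} applies. For the extended solution, the left-hand side of \eqref{E:CON} and the value $u|_{r=\eta}$ have zero $t$-derivative, so both remain zero. Hence the extension solves \eqref{E:ETA}.
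\end{proof}

\end{document}
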